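\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{squash}{Squash Rigidity Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Length Spectrum Rigidity of Stadia\\ via Whispering Gallery Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Squash Rigidity Theorem of Chen, Kaloshin and
Zhang. It uses neither the homothety of the arcs nor the defocusing mechanism.
It shows that every convex $C^1$ table bounded alternately by two segments and
two analytic arcs of positive curvature is dynamically spectrally rigid among
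such tables. Their Stadium Rigidity Theorem is another special case.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Notations}

The billiard version of Kac's question \cite{Kac} asks whether the lengths of
the periodic orbits determine the table. De Simoi, Kaloshin and Wei \cite{dSKW}
ruled out nontrivial isospectral deformations among axially symmetric tables
near the disk. For analytic dispersing billiards, De Simoi, Kaloshin and Leguil
\cite{dSKL} recovered the table from the marked lengths under symmetry and
genericity conditions. Chen, Kaloshin and Zhang \cite{CKZ} obtained rigidity in
two classes of piecewise analytic Bunimovich stadia. Recently Shi \cite{Shi}
proved infinitesimal rigidity of a sufficiently long circular stadium under
symmetric $C^4$ deformations of its arcs.

We consider tables $\Omega\subset\mathbb R^2$ with the following two properties.

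\medskip
\noindent\textbf{Assumption I.}
$\Omega$ is convex with $C^1$ boundary. In counter-clockwise order,
$\partial\Omega$ consists of an arc $\Gamma_1$, a segment $\Gamma_3$, an arc
$\Gamma_2$ and a segment $\Gamma_4$.

\medskip
\noindent\textbf{Assumption II.}
The closed arcs $\Gamma_1,\Gamma_2$ are $C^\infty$ and have positive curvature.

\medskip
Let $\cM^\infty$ be the class of these tables, and $\cM^\omega$ the subclass in
which the closed arcs are analytic. A family $\{\Omega_\mu\}_{|\mu|\le1}$ is
$C^1$ if its arcs have regular parametrizations $\Phi_i(\mu,\cdot)$ such that
$\mu\mapsto\Phi_i(\mu,\cdot)\in C^m([0,1],\mathbb R^2)$ is $C^1$ for every $m$.
The \emph{length spectrum} $\cL(\Omega)$ consists of the positive integer
multiples of $|\partial\Omega|$ and of the lengths of periodic orbits. The family
is \emph{dynamically isospectral} if $\cL(\Omega_\mu)$ does not depend on $\mu$.
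A table $\Omega$ is \emph{dynamically spectrally rigid} in a class if every
dynamically isospectral $C^1$ family in the class with $\Omega_0=\Omega$ consists
of tables isometric to $\Omega$.

Both analytic classes of \cite{CKZ} lie in $\cM^\omega$.\footnote{Strictly
convex arcs in \cite{CKZ} have nonzero curvature; see Section~2.1 there. At the
gluing points this is the requirement that $\partial\Omega$ fail to be $C^2$.
Our references to \cite{CKZ} follow the numbering of the arXiv version.}
In the squash class $\cM^\omega_{ss}(\chi)$ one imposes a defocusing inequality,
and requires the arcs to be homothetic with ratio $\chi$ near the ends of the
maximal period two orbit. In the stadium class $\cM^\omega_{s,b}$ the segments
are opposite sides of a given rectangle.

\subsection{Motivation and the Main Results}

Our aim is a simple proof of the main theorem of \cite{CKZ}.

\begin{squash}
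Let $\chi>0$. Every table in $\cM^\omega_{ss}(\chi)$ is dynamically spectrally
rigid in $\cM^\omega_{ss}(\chi)$.
\end{squash}

Rigidity passes to subclasses, so this theorem and the Stadium Rigidity Theorem
of \cite{CKZ} both follow from the next statement.

\begin{theorem}\label{thm:analytic}
Every table in $\cM^\omega$ is dynamically spectrally rigid in $\cM^\omega$.
\end{theorem}

Analyticity is needed only to deduce Theorem~\ref{thm:analytic} from a result
about jets.

\begin{theorem}\label{thm:smooth}
Let $\{\Omega_\mu\}$ be a dynamically isospectral $C^1$ family in $\cM^\infty$.
After rigid motions, the segment $\Gamma_3$ and the Taylor series of the two arcs
at its endpoints are independent of $\mu$.
\end{theorem}

The argument of \cite{CKZ} is centered on the period two orbit. It involves
invariant cones, linearization at a saddle, sharp shadowing estimates along a
homoclinic orbit, and two interpolation schemes. We use none of these. Our orbits
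stay close to the boundary, and the proof has three steps.
\begin{itemize}
\item One maximization produces periodic orbits that go twice around the table,
with a prescribed number of collisions in each passage along an arc. We may choose
whether or not they hit $\Gamma_3$.
\item The first variation of their length telescopes along each arc. What remains
gives a power series $u$ in two variables that solves the cohomological equations
of both arcs. Comparing the two choices shows that $u$ is even.
\item An even solution is determined by two of its coefficients. The terms of
degree four give two conserved quantities, which force both coefficients to
vanish.
\end{itemize}

Several ingredients are borrowed. The passage from isospectrality to linear
functionals through Sard's theorem is from \cite{dSKW}. The generating function
\eqref{eq:S} is due to Bialy and Mironov \cite{BM}, who also obtain rigidity by
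expanding a reflection identity in a small parameter. The function $H$ of
Lemma~\ref{lem:UH} is the approximate integral of Marvizi and Melrose \cite{MM}
(see \cite{Glu} for open arcs), and Lemma~\ref{lem:chain} goes back to Lazutkin
\cite{Laz}. We include proofs of these facts. Whispering gallery orbits of the
circular stadium, with and without a flat collision, appear in \cite{Tan}. The
work closest to ours is \cite{Shi}, which uses orbits that go around once, miss
the segments, and have $q$ and $mq$ collisions on the two semicircles. The idea of
recovering jets at the gluing points comes from the proof of the Stadium Rigidity
Theorem in \cite{CKZ}, where the orbits require parallel segments. We do not treat
the results of \cite{CKZ} on non-analytic tables near the period two orbit
(Theorems~1 and~3 there).

\medskip
\noindent\textbf{Plan of the paper:}
Section~\ref{sec:dyn} describes the motion along one arc.
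Sections~\ref{sec:orbits}, \ref{sec:functionals} and~\ref{sec:proof} carry out the
three steps in order.

\section{The Billiard Dynamics}\label{sec:dyn}

\subsection{Normalization and Support Functions}\label{sec:norm}

Let $\{\Omega_\mu\}$ be a $C^1$ family in $\cM^\infty$. By rigid motions that are
$C^1$ in $\mu$, we arrange that $\Omega_\mu$ lies in the upper half-plane and that
$\Gamma_3$ runs from $(0,0)$ to $(L(\mu),0)$. Put
\[
\tau(\theta)=(\cos\theta,\sin\theta),\qquad \nu(\theta)=(\sin\theta,-\cos\theta).
\]
Let $z(\psi)$ be the point of $\Gamma_i$ with unit tangent $\tau(\psi)$, and let
$h_i(\psi)=\langle z(\psi),\nu(\psi)\rangle$ be the support function. Then
$z=h_i\nu+h_i'\tau$, and $\rho_i=h_i+h_i''>0$ is the radius of curvature. The
angle $\psi$ ranges over
\[
I_1=[\omega-2\pi,0]\ \text{ on }\Gamma_1,\qquad I_2=[0,\omega]\ \text{ on }\Gamma_2,
\]
where $\omega=\omega(\mu)\in(0,2\pi)$ is the direction of $\Gamma_4$. At the two
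segments,
\begin{equation}\label{eq:ends}
\begin{gathered}
h_1(0)=h_1'(0)=h_2(0)=0,\qquad h_2'(0)=L,\\
h_2(\omega)=h_1(\omega-2\pi),\qquad h_2'(\omega)-h_1'(\omega-2\pi)=-|\Gamma_4|.
\end{gathered}
\end{equation}
All $\psi$-derivatives of $h_i$ are $C^1$ in $(\mu,\psi)$. A dot denotes
$\partial_\mu$, so $\dot h_i$ is the normal velocity of $\Gamma_i$.

Until the end of Section~\ref{sec:functionals} we fix $\mu_0\in(-1,1)$, and all
objects are taken at $\mu_0$ unless we say otherwise. We prolong the arcs slightly
by applying to $\Phi_i$ a continuous linear extension operator
$C^\infty([0,1])\to C^\infty(\mathbb R)$, which exists by \cite{See}. For small
$\eps>0$ and $\mu$ near $\mu_0$, the function $h_i$ is then defined on the closed
$\eps$-neighborhood $I_i^\eps$ of $I_i$, with the same regularity and with
$\rho_i>0$. We require $2\eps<\min\{|I_1|,|I_2|\}$, so that $|I_i^\eps|<2\pi$.

\subsection{Reflection of Lines}

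For the rest of this section we consider one prolonged arc and omit the index $i$.
Let $(\theta,p)$ denote the line $\langle z,\nu(\theta)\rangle=p$, oriented by
$\tau(\theta)$. A collision at $z(\psi)$ making the angle $\delta$ with the tangent
takes $\ell_-$ to $\ell_+$, where
\begin{equation}\label{eq:lines}
\ell_\pm(\psi,\delta)=(\psi\pm\delta,\;p_\pm),\qquad
p_\pm=h(\psi)\cos\delta\pm h'(\psi)\sin\delta .
\end{equation}
For $\theta=\psi-\delta$ and $\theta'=\psi+\delta$ in $I^\eps$, set
$S(\theta,\theta')=2h(\psi)\sin\delta$. Differentiation gives
\begin{equation}\label{eq:S}
\partial_1S=-p_-,\qquad \partial_2S=p_+,\qquad
\partial_1\partial_2S=\tfrac12\rho(\psi)\sin\delta .
\end{equation}
Since $S$ vanishes on the diagonal, integrating $\partial_1\partial_2S$ over
$[\theta,\theta']\times[\theta',\theta'']$ yields
\begin{equation}\label{eq:sub}
S(\theta,\theta')+S(\theta',\theta'')>S(\theta,\theta'')
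\qquad\text{for }\theta<\theta'<\theta''.
\end{equation}

\subsection{Motion Close to an Arc}

For a function $U(\theta,p)$, put
$\Delta_hU(\psi,\delta)=U(\ell_+)-U(\ell_-)$. This is odd in $\delta$. The function
$r=h(\theta)-p$ vanishes on tangent lines, and
\begin{equation}\label{eq:r}
r(\ell_\pm)=\int_0^\delta\rho(\psi\pm s)\sin(\delta-s)\,ds
=\tfrac12\rho(\psi)\delta^2\pm\tfrac16\rho'(\psi)\delta^3+\cO(\delta^4).
\end{equation}
In particular $r(\ell_\pm)\asymp\delta^2$ for all $0<\delta<\pi$. Here $\asymp$
means that the ratio lies between positive constants. We write
$\cO(\delta^\infty)$ for a quantity that is $\cO(\delta^K)$ for every $K$.

\begin{lemma}\label{lem:UH}
There are smooth functions $U,H$ on $I^\eps\times\mathbb R$ such that
\[
\Delta_hU=2\dot h(\psi)\sin\delta+\cO(\delta^\infty),\qquad
\Delta_hH=\cO(\delta^\infty),
\]
with $H=\rho(\theta)^{-1/3}r+\cO(r^2)$, and $H\asymp r$ for $r>0$.
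\end{lemma}

\begin{proof}
By \eqref{eq:r}, for a smooth function $a$ and $k\ge0$,
\[
\Delta_h\bigl(a(\theta)r^k\bigr)
=2\Bigl(\frac\rho2\Bigr)^k\Bigl(a'+\frac{k\rho'}{3\rho}\,a\Bigr)\delta^{2k+1}
+\cO(\delta^{2k+3}).
\]
Only odd powers of $\delta$ occur in the two equations. Hence each has a formal
solution $\sum_k a_k(\theta)r^k$, found by solving a first order linear ODE on
$I^\eps$ for $a_0,a_1,\dots$ in turn. For $H$ we start with $a_0=0$ and
$a_1=\rho^{-1/3}$. Borel's lemma turns these series into smooth functions. To get
$H\asymp r$, cut off $H-\rho^{-1/3}r$ outside a small neighborhood of $r=0$.
\end{proof}

A \emph{chain} is a sequence of lines $\ell_0,\dots,\ell_N$ with
$\ell_{k-1}=\ell_-(\psi_k,\delta_k)$ and $\ell_k=\ell_+(\psi_k,\delta_k)$, whose
directions $\theta_0<\dots<\theta_N$ start and end within $\eps$ of the left and
right endpoints of $I$.

\begin{lemma}\label{lem:chain}
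Uniformly over all chains, as $N\to\infty$, we have $\delta_k\asymp N^{-1}$ and
\[
H(\ell_k)=H(\ell_0)+\cO(N^{-\infty}),\qquad
N\sqrt{8H(\ell_0)}=\int_{\theta_0}^{\theta_N}\rho^{1/3}\,d\psi+\cO(N^{-1}).
\]
\end{lemma}

\begin{proof}
We have $H(\ell_{k-1})\asymp\delta_k^2\asymp H(\ell_k)$, so one step forward or
backward changes $H$ by $\cO(H^2)$. Some $\delta_k$ is at most $\pi/N$, and there
$H\le CN^{-2}$. While $H\le2CN^{-2}$, each of the at most $N$ steps changes it by
$\cO(N^{-4})$, so this bound holds on the whole chain. Thus every $\delta_k$ is
$\cO(N^{-1})$, and $\Delta_hH=\cO(\delta^\infty)$ gives the first formula. By
\eqref{eq:r},
\[
2\delta_k\,\rho(\psi_k)^{1/3}=\sqrt{8H(\ell_0)}+\cO(N^{-2}).
\]
Summing over $k$ gives a Riemann sum on the left, which proves the second formula.
The last display then shows that $\delta_k\asymp N^{-1}$.
\end{proof}

\section{Analysis of the Whispering Gallery Orbits}\label{sec:orbits}

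Fix a sign $\pm$ and real numbers $n_1,\dots,n_4>0$, and let
$N_j=\lfloor n_jN\rfloor$. A \emph{configuration} consists of four sequences
$\theta^j_0\le\dots\le\theta^j_{N_j}$ whose first and last terms are as follows,
for some $\alpha_1,\dots,\alpha_4\in[-\eps,\eps]$:
\[
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
\text{arc}&\Gamma_1&\Gamma_2&\Gamma_1&\Gamma_2\\
\text{first term}&\omega-2\pi+\alpha_4&\pm\alpha_1&\omega-2\pi+\alpha_2&\alpha_3\\
\text{last term}&\alpha_1&\omega+\alpha_2&\alpha_3&\omega+\alpha_4
\end{array}
\]
Here $\omega=\omega(\mu_0)$, so the configurations form a compact set that does not
depend on $\mu$. On it we define the action
\[
\cA_\mu=\sum_{j,k}S(\theta^j_{k-1},\theta^j_k),
\]
where $S$ is computed from the indicated arc of $\Omega_\mu$. The minus sign will
correspond to a collision with $\Gamma_3$, which acts on lines by
\[
R(\theta,p)=(-\theta,-p).
\]

\begin{lemma}\label{lem:orbit}
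If $\eps$ is small and $N$ is large, every maximizer of $\cA_{\mu_0}$ has
$\alpha_j=\cO(N^{-2})$ and defines a periodic orbit of length $\max\cA_{\mu_0}$.
The orbit consists of four chains. The last line of each is the first line of the
next, except that for the minus sign the first two chains are linked by $R$.
Moreover, for each such $N$ we have $\max\cA_\mu\in\cL(\Omega_\mu)$ for all $\mu$
near $\mu_0$.
\end{lemma}

\begin{proof}
In a maximizer all four sequences are strictly increasing. Otherwise we could delete
a repeated term and insert a new one inside a nonzero gap, which increases the action
by \eqref{eq:sub}. The derivatives in the interior terms therefore vanish, and by
\eqref{eq:S} each sequence defines a chain. Lemma~\ref{lem:chain} shows that
$p=h_i(\theta)+\cO(N^{-2})$ on all its lines. By \eqref{eq:S} again,
$\partial_{\alpha_j}\cA_{\mu_0}=F_j(\alpha_j)+\cO(N^{-2})$, where
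\begin{gather*}
F_1(\alpha)=h_1(\alpha)\mp h_2(\pm\alpha),\qquad
F_3(\alpha)=h_1(\alpha)-h_2(\alpha),\\
F_2(\alpha)=F_4(\alpha)=h_2(\omega+\alpha)-h_1(\omega-2\pi+\alpha).
\end{gather*}
By \eqref{eq:ends}, $F_j(0)=0$ and $F_j'(0)<0$. So for small $\eps$ there is $C>0$
with $\alpha F_j(\alpha)\le-\alpha^2/C$ on $[-\eps,\eps]$. At a maximizer
$\alpha_j\,\partial_{\alpha_j}\cA_{\mu_0}\ge0$, whence $\alpha_j=\cO(N^{-2})$. In
particular $|\alpha_j|<\eps$, so $\partial_{\alpha_j}\cA_{\mu_0}=0$. By
\eqref{eq:S} this says that the chains are linked as stated.

Since $\delta_k\asymp N^{-1}$ while $\alpha_j=\cO(N^{-2})$, all collisions lie in
the interiors of the true arcs, and not on their prolongations. For the minus sign,
let $z$ be the last collision point of the first chain and $z'$ the first collision
point of the second. These points tend to the two endpoints of $\Gamma_3$, and both
have height $\asymp N^{-2}$. The last line of the first chain passes through $z$ and
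the mirror image of $z'$, so it crosses the interior of $\Gamma_3$. For either sign,
each line now enters the table at one collision point and leaves it at the next. By
convexity we have a billiard orbit.

The length of a closed polygon is
$\sum\langle z,\tau_{\rm in}-\tau_{\rm out}\rangle$, summed over its vertices $z$,
where $\tau_{\rm in},\tau_{\rm out}$ are the unit directions of the adjacent sides.
A vertex on an arc contributes $2h_i(\psi)\sin\delta$, and a vertex on $\Gamma_3$
contributes $0$. So the length equals the action.

Finally, as $\mu\to\mu_0$ the maximizers of $\cA_\mu$ accumulate only at maximizers
of $\cA_{\mu_0}$. For $\mu$ near $\mu_0$ they are therefore interior critical points
whose collisions lie in the interiors of the same boundary pieces. Hence they define
periodic orbits of $\Omega_\mu$.
\end{proof}

\section{The Linearized Isospectral Functionals}\label{sec:functionals}

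From now on the family is dynamically isospectral.

\subsection{The First Variation of Length}

\begin{lemma}\label{lem:sum}
For each orbit of Lemma~\ref{lem:orbit} we have $\sum2\dot h_i(\psi)\sin\delta=0$,
where the sum runs over its collisions with the arcs.
\end{lemma}

\begin{proof}
The periodic orbits that visit a given sequence of boundary pieces are critical
points of the perimeter function on the product of these pieces, slightly prolonged.
This function is $C^\infty$ where consecutive vertices are distinct. There are
countably many such sequences, so $\cL(\Omega_0)$ has measure zero by Sard's theorem.
Near $\mu_0$ the continuous function $\mu\mapsto\max\cA_\mu$ takes values in
$\cL(\Omega_0)$, and hence is constant. If $\Theta$ maximizes $\cA_{\mu_0}$, it
follows that $\mu\mapsto\cA_\mu(\Theta)$ has a local maximum at $\mu_0$. Its
derivative there is the stated sum.
\end{proof}

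\subsection{An Even Solution of the Cohomological Equations}

Since $h_i(0)=0$, the operator $\Delta_{h_i}$ takes formal power series in
$(\theta,p)$ to formal power series in $(\psi,\delta)$. We call a series $u$
\emph{even} if $u\circ R=u$.

\begin{proposition}\label{prop:u}
There is an even formal power series $u(\theta,p)$ without constant term such that
\begin{equation}\label{eq:cohom}
\Delta_{h_i}u=2\dot h_i(\psi)\sin\delta\qquad\text{for both }i=1,2.
\end{equation}
\end{proposition}

\begin{proof}
Take $U_i,H_i$ from Lemma~\ref{lem:UH}. At a tangent line of $\Gamma_i$ the
differential $dH_i$ is a nonzero multiple of $h_i'\,d\theta-dp$. By \eqref{eq:ends},
$(H_1,H_2)$ is thus a system of local coordinates centered at the line of $\Gamma_3$,
and so is $(H_1,H_2\circ R)$. Likewise $(H_1,H_2)$ is one at the line of $\Gamma_4$,
where directions are read modulo $2\pi$. Define smooth functions $D_+,D_-,E$ near
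$(0,0)$ by
\begin{align*}
U_1-U_2&=D_+(H_1,H_2),\quad U_1-U_2\circ R=D_-(H_1,H_2\circ R)
&&\text{near the line of }\Gamma_3,\\
U_2-U_1&=E(H_1,H_2)&&\text{near the line of }\Gamma_4.
\end{align*}

Take an orbit from Lemma~\ref{lem:orbit}. Let $x,y,x',y'$ be the values of
$H_1,H_2,H_1,H_2$ on the first lines of its four chains. Up to $\cO(N^{-\infty})$,
the function $H_i$ is constant along a chain, and the chain's share of the sum in
Lemma~\ref{lem:sum} telescopes to the increment of $U_i$. Collecting the terms at the
four links, we get
\begin{equation}\label{eq:four}
D_\pm(x,y)+E(x',y)+D_+(x',y')+E(x,y')=\cO(N^{-\infty}).
\end{equation}
By Lemma~\ref{lem:chain}, $N^2(x,y,x',y')$ converges as $N\to\infty$. The $j$-th
coordinate of the limit is a fixed positive multiple of $n_j^{-2}$, so every point of
$(0,\infty)^4$ occurs as a limit. If the left side of \eqref{eq:four}, as a function
of four variables, had a nonzero Taylor series at the origin, its lowest homogeneous
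part would vanish on $(0,\infty)^4$, which is impossible. So the Taylor series is
zero.

We now pass to Taylor series and set $x'=y'=0$. This gives
\[
D_+(x,y)=D_-(x,y)=\phi_1(x)-\phi_2(y),
\]
where $\phi_1(x)=-E(x,0)$ and $\phi_2(y)=E(0,y)+D_+(0,0)$. By the definition of
$D_\pm$,
\[
U_1-\phi_1(H_1)=U_2-\phi_2(H_2)=\bigl(U_2-\phi_2(H_2)\bigr)\circ R
\]
as series in $(\theta,p)$. Let $u$ be this series minus its constant term. It is even,
and it satisfies \eqref{eq:cohom} by Lemma~\ref{lem:UH}.
\end{proof}

\section{Proof of Squash Rigidity Theorem}\label{sec:proof}

Proposition~\ref{prop:u} holds at every $\mu\in(-1,1)$. The rest of the proof of
Theorem~\ref{thm:smooth} is a calculation with power series.

\subsection{The Equation at One Gluing Point}

Let $g=g_2\psi^2+g_3\psi^3+\cdots$ be a formal series whose coefficients are $C^1$
in $\mu$, with $g_2>0$. We describe its first three coefficients by
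\[
\xi=g_2^{-1/3},\qquad b=\frac{g_3}{g_2^2},\qquad
w=\frac{g_4}{g_2^3}-\frac54\,b^2+\frac5{42}\,\xi^6 .
\]

\begin{lemma}\label{lem:one}
Suppose that, at some $\mu$, an even series $v(\theta,p)$ without constant term
satisfies $\Delta_gv=2\dot g(\psi)\sin\delta$. Put $\sigma=\sin\theta$. Then, up to
terms of degree at least six,
\begin{equation}\label{eq:v}
v=c\,p\sigma+e\,p^2+\tfrac3{14}c\,p\sigma^3+f\,p^2\sigma^2+t\,p^3\sigma+t'p^4,
\end{equation}
where the coefficients satisfy
\begin{gather}
\dot\xi=-c\,\xi,\qquad \dot b=-2cb+4e,\qquad \dot w=-4cw,\label{eq:ode}\\
f=\tfrac16e-\tfrac1{84}cb,\qquad
-420\,t=c\bigl(\tfrac{36}{77}\xi^6+6w-b^2\bigr)+14be.\label{eq:ft}
\end{gather}
If $c=e=0$, then $\dot g=0$.
\end{lemma}

\begin{proof}
Write $v=\sum_kv_k(\theta)p^k$, where $v_k$ has the parity of $k$. Put
$A=g'(\psi)\sin\delta$ and $B=g(\psi)\cos\delta$. Because $v$ is even, the equation
reads
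\begin{equation}\label{eq:main}
\tfrac12\sum_k\Bigl[v_k(\delta+\psi)(A+B)^k-v_k(\delta-\psi)(A-B)^k\Bigr]
=\dot g(\psi)\sin\delta .
\end{equation}
The contribution of $v_k$ to the left side is
\[
(2g_2)^k\Bigl(v_k'(\delta)\sin^k\delta
+\tfrac k2\,v_k(\delta)\sin^{k-1}\delta\cos\delta\Bigr)\psi^{k+1}+\cO(\psi^{k+2}).
\]
Suppose $v\ne0$. Let $k$ be minimal with $v_k\neq0$, and let $a\theta^j$ be the lowest
term of $v_k$. The coefficient of $\psi^{k+1}$ on the left of \eqref{eq:main} then
begins with the nonzero term $(2g_2)^k(j+\frac k2)\,a\,\delta^{j+k-1}$. It must equal
$\dot g_{k+1}\sin\delta$. Hence $j+k=2$, and $k\ne0$ because $\dot g$ has no linear
term. This shows that $v_0=0$. It also shows that $v=0$, and so $\dot g=0$, if the
numbers $c=v_1'(0)$ and $e=v_2(0)$ both vanish.

Next we take the coefficients of $\psi^2,\psi^3,\psi^4$ in \eqref{eq:main} and divide
by $\sin\delta$. With all $v_k$ evaluated at $\delta$,
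\begin{align}
\dot g_2&=g_2\,(2v_1'+v_1\cot\delta),\label{eq:2}\\
\dot g_3&=g_3\,(3v_1'+v_1\cot\delta)+4g_2^2\,(v_2\sin\delta)',\label{eq:3}\\
\dot g_4&=g_4\,(4v_1'+v_1\cot\delta)
+g_2\bigl(\tfrac13v_1'''+\tfrac12v_1''\cot\delta\bigr)
+g_2g_3\,(12v_2'\sin\delta+10v_2\cos\delta)\notag\\
&\quad+g_2^3\,(8v_3'\sin^2\delta+12v_3\sin\delta\cos\delta).\label{eq:4}
\end{align}
Since $\cot\delta=\delta^{-1}-\frac13\delta-\frac1{45}\delta^3-\cdots$, equation
\eqref{eq:2} gives $2v_1'+v_1\cot\delta=3c$ and
\[
v_1(\theta)=c\bigl(\theta+\tfrac1{21}\theta^3+\tfrac4{1155}\theta^5+\cdots\bigr)
=c\bigl(\sigma+\tfrac3{14}\sigma^3+\cdots\bigr).
\]
Writing $v_2=e+f\theta^2+\cdots$ and $v_3=t\theta+\cdots$, we obtain \eqref{eq:v}.
The constant terms of \eqref{eq:2}--\eqref{eq:4} are
\[
\dot g_2=3cg_2,\qquad \dot g_3=4cg_3+4eg_2^2,\qquad
\dot g_4=5cg_4+\tfrac5{21}cg_2+10eg_2g_3 .
\]
In the variables $\xi,b,w$ this is \eqref{eq:ode}. The coefficients of $\delta^2$ in
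\eqref{eq:3} and \eqref{eq:4} give
\[
\tfrac17cg_3+(12f-2e)g_2^2=0,\qquad
\tfrac27cg_4+\tfrac{13}{231}cg_2+(34f-5e)g_2g_3+20tg_2^3=0 .
\]
Solving for $f$ and then for $t$ yields \eqref{eq:ft}; here
$\frac{36}{77}=\frac{13}{11}-\frac57$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

We apply Lemma~\ref{lem:one} at both ends of $\Gamma_3$ and mark the resulting
quantities $\xi,b,w,c,e,f,t$ with the subscripts $1$ and $2$. At the left end we take
$g=h_1$ and $v=u$. At the right end we move the origin to $(L,0)$, which replaces $p$
by $q=p-L\sin\theta$, and take
\begin{equation}\label{eq:shift}
g=h_2-L\sin\psi,\qquad v(\theta,q)=u(\theta,p)-\dot L\,(1-\cos\theta).
\end{equation}
The hypotheses hold by \eqref{eq:ends}, Proposition~\ref{prop:u} and the identity
$\Delta_g(1-\cos\theta)=2\sin\psi\sin\delta$.

Put $\lambda=1/L$. We expand the second identity in \eqref{eq:shift} in the variables
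$p,q$, using \eqref{eq:v} on both sides together with
\[
\sigma=\lambda(p-q),\qquad 1-\cos\theta=\tfrac12\sigma^2+\tfrac18\sigma^4+\cdots.
\]
The quadratic terms give
\begin{equation}\label{eq:quad}
\dot L=(c_1+c_2)L,\qquad e_1=e_2=\tfrac12(c_2-c_1)\lambda .
\end{equation}
The coefficients of $p^2q^2$ and $p^3q$ give
\begin{align*}
\tfrac9{14}c_1\lambda^3+f_1\lambda^2
&=-\tfrac9{14}c_2\lambda^3+f_2\lambda^2+\tfrac34(c_1+c_2)\lambda^3,\\
-\tfrac9{14}c_1\lambda^3-2f_1\lambda^2-t_1\lambda
&=\tfrac3{14}c_2\lambda^3-\tfrac12(c_1+c_2)\lambda^3 .
\end{align*}
By \eqref{eq:ft} and \eqref{eq:quad}, these two relations become
\begin{gather}
c_1(b_1+9\lambda)-c_2(b_2-9\lambda)=0,\label{eq:A}\\
c_1\bigl(\tfrac{36}{77}\xi_1^6+6w_1-b_1^2+3b_1\lambda+10\lambda^2\bigr)
+c_2\bigl(7b_1\lambda+50\lambda^2\bigr)=0.\label{eq:B}
\end{gather}

These equations hold for all $\mu\in(-1,1)$, with $c_i=-\dot\xi_i/\xi_i$, and we can
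integrate them. By \eqref{eq:ode} and \eqref{eq:quad} there are constants $X,Y,W$ and
$Z>0$ such that
\[
\lambda=Z\xi_1\xi_2,\qquad b_1+2\lambda=X\xi_1^2,\qquad
b_2-2\lambda=Y\xi_2^2,\qquad w_1=W\xi_1^4 .
\]
After this substitution, the left sides of \eqref{eq:A} and \eqref{eq:B} equal
$-\frac12\dot P$ and $-\xi_1^2\dot Q$, where
\begin{align*}
P&=X\xi_1^2+14Z\xi_1\xi_2-Y\xi_2^2,\\
Q&=\tfrac9{77}\xi_1^4+\bigl(3W-\tfrac12X^2\bigr)\xi_1^2+7XZ\xi_1\xi_2+18Z^2\xi_2^2 .
\end{align*}
So $P$ and $Q$ are constant along the family.

Every common level set of $P$ and $Q$ in $\mathbb C^2$ is bounded. Indeed, where
$|\xi_1|\ge1$ the equation for $P$ gives $|\xi_2|\le C|\xi_1|$; this holds also when
$Y=0$, because $Z\neq0$. The quartic term of $Q$ then bounds $\xi_1$, and its last
term bounds $\xi_2$. A bounded algebraic subset of $\mathbb C^2$ is finite. Hence the
continuous functions $\xi_1,\xi_2$ are constant, that is, $c_1=c_2=0$.

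Now \eqref{eq:quad} gives $\dot L=0$ and $e_1=e_2=0$. By the last assertion of
Lemma~\ref{lem:one}, the Taylor series of $h_1$ and $h_2$ at $0$ are constant for
$|\mu|<1$, and by continuity for $|\mu|\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:analytic}}

Let $\{\Omega_\mu\}$ be a dynamically isospectral $C^1$ family in $\cM^\omega$,
normalized as in Section~\ref{sec:norm}, and let $\mu_0\in[-1,1]$. The support
functions at $\mu_0$ have analytic continuations $\widetilde h_i$ to open intervals
containing $I_i(\mu_0)$. For $\mu$ near $\mu_0$ these intervals contain $I_i(\mu)$. By
Theorem~\ref{thm:smooth} and the identity theorem, the support function of
$\Gamma_i(\mu)$ is the restriction of $\widetilde h_i$ to $I_i(\mu)$.

It remains to see that the arcs end at the same place. By \eqref{eq:ends},
$\omega(\mu)$ is a zero of $\widetilde h_2(\psi)-\widetilde h_1(\psi-2\pi)$, and the
zero $\omega(\mu_0)$ is simple. Since $\omega$ is continuous, it is constant near
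$\mu_0$. Thus $\Omega_\mu$ is locally constant in $\mu$, and hence constant. This
proves Theorem~\ref{thm:analytic}, and with it the Squash Rigidity Theorem. \qed

\end{document}
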